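# A short proof of Rosendal's α-minimality dichotomy, with matching ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosendal proved that a Banach space with a basis has either a minimal subspace or a block subspace that is $\alpha$-minimal and $\omega\alpha$-tight for some countable ordinal $\alpha$. We give a short self-contained proof by ranking finite-dimensional partial embeddings. The proof removes the factor $\omega$. It also yields the Ferenczi–Rosendal minimal/tight dichotomy, on which the original proof relied.

## 1. Introduction

Banach spaces are real and infinite-dimensional, and $\mathbb N=\{0,1,\dots\}$. Let $y=(y_i)$ be a basic sequence, $Z$ a normed space and $K\ge1$ an integer. Let $\mathcal T(y,Z,K)$ be the tree of finite sequences $(v_i)_{i<k}$ in $Z$ such that
$$K^{-1}\Big\|\sum_{i<k}a_iy_i\Big\|\le\Big\|\sum_{i<k}a_iv_i\Big\|\le K\Big\|\sum_{i<k}a_iy_i\Big\|\qquad\text{for all scalars }a_i .$$
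A node $s$ has rank $\rho(s)=\infty$ if it lies on an infinite branch. Otherwise $\rho(s)$ is the supremum of $\rho(t)+1$ over its immediate successors $t$. Thus, for every ordinal $\xi$ and $j\in\mathbb N$,
$$\rho(s)\ge\xi+j\iff s\text{ has an extension by }j\text{ terms of rank at least }\xi. \tag{1}$$
Bourgain's embeddability index [B] is
$$\operatorname{Emb}(y,Z)=\sup_K\big(\rho_{\mathcal T(y,Z,K)}(\emptyset)+1\big).$$
For a Banach space $Z$, it equals $\infty$ exactly when the closed span $[y_i]$ embeds in $Z$.

A Banach space is *minimal* if it embeds in each of its infinite-dimensional closed subspaces. Following [R], a space with basis $(x_j)$ is

- *$\alpha$-minimal* if $\operatorname{Emb}(y,Z)\ge\alpha$ for every block sequence $y$ of $(x_j)$ and every infinite-dimensional subspace $Z$;
- *$\alpha$-tight* if for every block sequence $y$ of $(x_j)$ there are intervals $I_0<I_1<\cdots$ of $\mathbb N$ such that, for every infinite $A\subseteq\mathbb N$,
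$$\operatorname{Emb}\Big(y,\big[x_j: j\notin\textstyle\bigcup_{k\in A}I_k\big]\Big)\le\alpha .$$

### Known results

Ferenczi and Rosendal [FR], extending work of Pelczar [P] and Ferenczi [F], proved that every Banach space has a minimal subspace or a *tight* subspace. Tightness is equivalent to the last condition above with "$<\infty$" in place of "$\le\alpha$". Rosendal [R, Theorems 3–5] refined this as follows, for any Banach space $\mathcal W$ with a basis.

- **(R1)** If $\mathcal W$ has no minimal subspace, it has an $\alpha$-tight block subspace for some $\alpha<\omega_1$.
- **(R2)** For each $\alpha<\omega_1$, $\mathcal W$ has a block subspace that is $\omega\alpha$-tight or $(\alpha+1)$-minimal.
- **(R3)** $\mathcal W$ has a minimal subspace, or a block subspace that is $\alpha$-minimal and $\omega\alpha$-tight for some $\alpha<\omega_1$.

Ferenczi and Godefroy [FG] later characterised tightness by Baire category, and the dichotomy of [FR] was extended to other settings in [CRF] and [CF]. I know of no proof of (R1)–(R3) other than Rosendal's.

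### What is new

**Theorem.** *Every Banach space with a Schauder basis has a block subspace that is either minimal, or both $\lambda$-minimal and $\lambda$-tight for some countable limit ordinal $\lambda$.*

Since $\lambda\le\omega\lambda$, this contains (R1) and (R3). A minimal space is $\alpha$-minimal for every $\alpha$. So distinguishing the cases $\lambda\le\alpha$ and $\lambda>\alpha$ gives (R2) without the factor $\omega$:

**Corollary.** *For each $\alpha<\omega_1$, every Banach space with a Schauder basis has a block subspace that is $\alpha$-tight or $(\alpha+1)$-minimal.*

These two alternatives exclude each other. When $\omega\alpha=\alpha$, the statement is the same as (R2).

The main contribution is the simpler proof. In [R], statement (R2) is proved with four families of ordinal games, a Ramsey determinacy theorem, a uniformisation of constants, three transfers of strategies, and three lemmas turning strategies into index estimates. Statement (R1) is proved separately, from a continuous form of the dichotomy of [FR] and the boundedness theorem for analytic sets of well-founded trees. A further argument combines the two into (R3).

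Here we construct one decreasing sequence of subsets of a countable set (Lemma 3). Two inductions read off upper and lower bounds for the index (Propositions 4 and 5). The minimal case arises because the sequence cannot decrease strictly at every countable step. The only outside results used are the textbook perturbation principles for basic sequences.

Several ideas come from earlier work. Stabilising over block subspaces and then composing two embeddings goes back to [P] and [F]. Countable scalar fields, and finite-dimensional spaces set aside for later images, are used in [FR] and [R]. Lemma 3 takes the place of the adversarial games of [R]. It extends maps by whole finite-dimensional subspaces instead of single vectors, which is why no factor $\omega$ is lost. Lemma 2 is a form of the usual interval description of comeagre subsets of $2^{\mathbb N}$, applied to tightness in [FG].

## 2. Conventions and standard facts

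Let $(e_i)$ be the given basis and $W$ its rational span, a countable set. From now on, spans, subspaces and linear maps are over $\mathbb Q$ unless closures are taken. **The letters $E,F,G,H$ always denote finite-dimensional subspaces of $W$**, possibly zero. There are countably many of these.

A *block space* is the span of an infinite block sequence in $W$. We write $Y\le X$ for inclusion of block spaces. The *tails* of $X$ are the block spaces
$$X_n=X\cap\operatorname{span}\{e_i:i\ge n\}.$$
We write $Y\le^*X$ if some tail of $Y$ lies in $X$. This relation is transitive.

**Reduction to block spaces.** Let $X$ be a block space. By the principle of small perturbations and the Bessaga–Pełczyński argument [LT, 1.a.9 and 1.a.11]:

- every block sequence in $\overline X$ is equivalent to a block sequence in $X$;
- every infinite-dimensional closed subspace of $\overline X$ contains an isomorphic copy of $\overline Z$ for some $Z\le X$.

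Moreover, $\operatorname{Emb}(y,Z)=\operatorname{Emb}(y,\overline Z)$. Indeed, given $K$, choose $\varepsilon_i>0$ with $\sum\varepsilon_i\|y_i^*\|\le1/(2K)$, where $y_i^*$ are the coordinate functionals. Choose maps $\phi_i:\overline Z\to Z$ moving points by at most $\varepsilon_i$. Then $(v_i)\mapsto(\phi_i(v_i))$ maps $\mathcal T(y,\overline Z,K)$ into $\mathcal T(y,Z,2K)$ and preserves proper extension, so it does not decrease ranks.

The index is unchanged if $y$ is replaced by an equivalent sequence, and it is monotone under isomorphic embeddings of the target. Hence, to prove that $\overline X$ is minimal, $\alpha$-minimal or $\alpha$-tight, it suffices to consider block sequences in $X$ and targets that are block spaces in $X$.

**Restoring initial terms.** For a block space $Z$ with basis $(z_i)$, put $Z^{\mathrm{ev}}=\operatorname{span}\{z_{2i}:i\in\mathbb N\}$. For every basic sequence $y$ and $k\in\mathbb N$,
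$$\operatorname{Emb}\big((y_i)_{i\ge k},Z^{\mathrm{ev}}\big)>\xi\quad\Longrightarrow\quad\operatorname{Emb}(y,Z)>\xi+k, \tag{2}$$
and if the first index is $\infty$, so is the second. Indeed, the sums $[y_i]_{i<k}\oplus[y_i]_{i\ge k}$ and $[z_{2i+1}]_{i<k}\oplus\overline{Z^{\mathrm{ev}}}$ are topologically direct. So for each $K$ there is $K'$ such that prefixing $(z_{2i+1})_{i<k}$ maps $\mathcal T((y_i)_{i\ge k},Z^{\mathrm{ev}},K)$ into $\mathcal T(y,Z,K')$. Now apply (1).

## 3. Two diagonal arguments

A family of finite-dimensional subspaces is *large in $X$* if every $Y\le X$ contains one of its members. It is *small in $X$* if some tail of $X$ contains none of its members. These properties exclude each other, and each passes from $X$ to every $X'\le^*X$. We say that $X$ *decides* the family if one of them holds.

**Lemma 1.** *Every $\le^*$-decreasing sequence of block spaces indexed by a countable ordinal has a $\le^*$-lower bound. Given $X$ and countably many families, some $X'\le^*X$ decides all of them.*

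*Proof.* By passing to a cofinal sequence, it suffices to treat $X^0\ge^*X^1\ge^*\cdots$. Choose a block sequence with $x_i\in X^0\cap\dots\cap X^i$, which is possible because this intersection contains a tail of $X^i$. Its span is a lower bound.

If a family is not large in $X$, some $Y\le X$ contains none of its members, so it is small in $Y$. Decide the families one after another in this way, and take a lower bound. ∎

Let $\Phi$ be a set of functions from the finite-dimensional subspaces of $W$ to $\mathbb N$. Partially defined functions are extended by $0$. A block space $V$ is *$\Phi$-sparse* if for every $f\in\Phi$ and $E\subseteq V$ there is $G$ with
$$E\subseteq G\subseteq V\qquad\text{and}\qquad V=G+V_{f(G)}.$$

**Lemma 2.** *Let $(x_j)$ be a block sequence in $W$ and let $\Phi$ be countable. There are intervals $I_0<I_1<\cdots$, whose union has infinite complement, such that $\operatorname{span}\{x_j:j\in B\}$ is $\Phi$-sparse for every infinite $B\subseteq\mathbb N$ that is disjoint from infinitely many $I_k$.*

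*Proof.* Enumerate $\Phi$ as $f_0,f_1,\dots$. Choose the intervals successively, leaving an integer between consecutive ones, so that
$$\max I_k\ge f_i\big(\operatorname{span}\{x_j:j\in a\}\big)\qquad\text{for all }i\le k\text{ and }a\subseteq[0,\min I_k).$$
Let $V=\operatorname{span}\{x_j:j\in B\}$, and let $f_i$ and $E\subseteq V$ be given. Take $k\ge i$ with $B\cap I_k=\emptyset$, so large that $G=\operatorname{span}\{x_j:j\in B,\ j<\min I_k\}$ contains $E$. Every remaining basis vector $x_j$ of $V$ has $j>\max I_k\ge f_i(G)$, and so lies in $V_{f_i(G)}$. ∎

## 4. Ranking partial embeddings

A *position* is a triple $p=(K,T,F)$, where $K\ge1$ is an integer and $T:E\to F$ is a linear map between finite-dimensional subspaces of $W$ satisfying
$$K^{-1}\|x\|\le\|Tx\|\le K\|x\|\qquad(x\in E).$$
We call $K$ the constant of $p$ and write $T_p,E_p,F_p$ for its other data. The map need not be onto: $F_p$ holds vectors that remain available for later images. There are countably many positions.

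For a subspace $U\subseteq W$, we say that $p'$ *extends $p$ over $G$ using $U$* if the two positions have the same constant and
$$T_{p'}\text{ extends }T_p,\qquad G\subseteq E_{p'},\qquad F_{p'}\subseteq F_p+U .$$
In that case $p'$ also extends $p$ over $G$ using some finite-dimensional $H\subseteq U$. We write $0$ for the map with domain $\{0\}$.

**Lemma 3.** *There are a block space $X$, a countable ordinal $\tau$, and sets of positions $Q_\beta$ for $\beta\le\tau$, with $Q_0$ the set of all positions, that satisfy the following. Write $\gamma\prec\beta$ if $\gamma<\beta$ or $\gamma=\beta=\tau$.*

**(A)** *If $p\in Q_\beta$, there is $n(p,\beta)\in\mathbb N$ such that, for all $\gamma\prec\beta$, all $G\subseteq E_p+X_{n(p,\beta)}$ and all $Z\le X$, some member of $Q_\gamma$ extends $p$ over $G$ using $Z$.*

**(B)** *If $p\notin Q_\beta$ and $Y\le X$, there are $\gamma<\beta$, $G\subseteq Y$ and $m\in\mathbb N$ such that no member of $Q_\gamma$ extends $p$ over $G$ using $X_m$.*

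**(C)** *$X$ decides each of the families $\mathcal R_\beta=\{F:(K,0,F)\in Q_\beta\text{ for some }K\}$.*

*Proof.* We define sets $Q_\beta$ and $\le^*$-decreasing block spaces $X^\beta$ by recursion on $\beta<\omega_1$. At stage $\beta$, Lemma 1 gives a block space $X'$, $\le^*$-below all the earlier ones, that decides the countably many families
$$\mathcal H(p,G,\gamma)=\{H:\text{some member of }Q_\gamma\text{ extends }p\text{ over }G\text{ using }H\},\qquad\gamma<\beta .$$
It then gives $X^\beta\le^*X'$ deciding all the families
$$\mathcal G_\beta(p)=\{G:\mathcal H(p,G,\gamma)\text{ is small in }X'\text{ for some }\gamma<\beta\}.$$
Put
$$Q_\beta=\{p:\mathcal G_\beta(p)\text{ is small in }X^\beta\}.$$
Since $\mathcal G_0(p)$ is empty, $Q_0$ contains every position.

Once a family is decided, it keeps its status at all later stages. So $\mathcal G_\beta(p)$ increases with $\beta$, and $Q_\beta$ decreases. As $Q_0$ is countable, $Q_\theta=Q_{\theta+1}$ for some $\theta<\omega_1$. Put $\tau=\theta+1$, and use Lemma 1 to choose $X\le^*X^\tau$ satisfying (C).

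If $p\notin Q_\beta$, then $\mathcal G_\beta(p)$ is large in $X$. This is statement (B).

If $p\in Q_\beta$, choose $n=n(p,\beta)$ so that $X_n$ contains no member of $\mathcal G_\beta(p)$. Any $G\subseteq E_p+X_n$ lies in $E_p+G'$ for some $G'\subseteq X_n$. For each $\gamma<\beta$ the family $\mathcal H(p,G',\gamma)$ is then large in $X$, and an extension of $p$ over $G'$ is also an extension over $G$. This proves (A) for $\gamma<\beta$. The case $\gamma=\beta=\tau$ follows from the case $\gamma=\theta$, because $Q_\tau=Q_\theta$. ∎

Fix these objects, including the integers $n(p,\beta)$, for the rest of the paper.

## 5. The upper bound

**Proposition 4.** *If $\alpha\le\tau$ and $Y\le X$ contains no member of $\mathcal R_\alpha$, then $\overline Y$ is $\omega\alpha$-tight.*

*Proof.* Let $y$ be a block sequence in $Y$. For each $\beta\le\alpha$ and $p\notin Q_\beta$, fix witnesses $\gamma$, $G$ and $m=m(p,\beta)$ for (B) applied to the span of $y$. Let $\Phi$ consist of the functions
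$$F\longmapsto m\big((K,T,F),\beta\big),$$
one for each of the countably many triples $(K,T,\beta)$, with value $0$ where undefined. Apply Lemma 2 to the basis of $Y$. Deleting infinitely many of the resulting intervals leaves a $\Phi$-sparse space $V\le Y$. It therefore suffices to show, for such a $V$ and every $K$, that the root of $\mathcal T(y,V,K)$ has rank less than $\omega\alpha$.

A node $s=(v_i)_{i<k}$ defines a linear map $T_s:y_i\mapsto v_i$ on $\operatorname{span}\{y_i:i<k\}$. Say that $F$ *suits* $(s,\beta)$ if $F$ contains the entries of $s$ and
$$V=F+V_{m((K,T_s,F),\beta)}.$$
By sparseness, such an $F$ exists for every node $s$ and every $\beta\le\alpha$.

*Claim. If $F$ suits $(s,\beta)$ and $p=(K,T_s,F)\notin Q_\beta$, then $\rho(s)<\omega\beta$.*

We use induction on $\beta$, the case $\beta=0$ being vacuous. Let $\gamma,G,m$ be the witnesses fixed for $(p,\beta)$, and let $k$ be the length of $s$. Choose $j$ with $G\subseteq\operatorname{span}\{y_i:i<k+j\}$.

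Let $t$ be any node extending $s$ by $j$ terms, and let $F'$ suit $(t,\gamma)$. Since $F'\subseteq V\subseteq F+X_m$, the position $(K,T_t,F')$ extends $p$ over $G$ using $X_m$. By (B) it is not in $Q_\gamma$, so $\rho(t)<\omega\gamma$ by induction. Now (1) gives $\rho(s)<\omega\gamma+j<\omega\beta$, proving the claim.

Finally, let $F$ suit $(\emptyset,\alpha)$. Since $F\subseteq Y$, we have $F\notin\mathcal R_\alpha$, and so $(K,0,F)\notin Q_\alpha$. The claim gives $\rho(\emptyset)<\omega\alpha$. ∎

## 6. The lower bound

Property (A) lets us extend a map into any target $Z$, provided the new part of the domain lies far enough out. How far depends on the earlier extensions, and hence on $Z$. To find one domain that works for all $Z$, we compose two maps. The first is built from countably many choices made in advance, and it sends new vectors as far out as the second requires.

**Proposition 5.** *There is $Y\le X$ with the following property. If $\delta\le\tau$ and $\mathcal R_\delta$ is large in $X$, then*
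$$\operatorname{Emb}(y,Z)\ge\omega(\delta+1)$$
*for every block sequence $y$ in $Y$ and every $Z\le X$. If moreover $\delta=\tau$, then $\operatorname{Emb}(y,Z)=\infty$.*

*Proof.* **Choice of $Y$.** Let $p\in Q_\beta$, $\gamma\prec\beta$ and $m\in\mathbb N$. For each $G\subseteq E_p+X_{n(p,\beta)}$, use (A) to fix a position $p'\in Q_\gamma$ that extends $p$ over $G$ using $X_m$, and put
$$f_{p,\beta,\gamma,m}(G)=n(p',\gamma).$$
Let $\Phi$ be the countable set of these functions. By Lemma 2 there is $Y\le X$ all of whose tails are $\Phi$-sparse.

**Pairs.** Let $\delta$, $y$ and $Z$ be as in the statement. Since $\mathcal R_\delta$ is large, we can choose first $q_0$ and then $p_0$ such that
$$q_0=(L,0,H)\in Q_\delta,\quad H\subseteq Z^{\mathrm{ev}},\qquad\qquad p_0=(K,0,F)\in Q_\delta,\quad F\subseteq X_{n(q_0,\delta)}.$$
Put $V=Y_{n(p_0,\delta)}$. Call $(p,q)$ a *$\beta$-pair* if $p,q\in Q_\beta$ have constants $K,L$ respectively, and
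$$V\subseteq E_p+X_{n(p,\beta)},\qquad F_p\subseteq E_q+X_{n(q,\beta)},\qquad F_q\subseteq Z^{\mathrm{ev}}. \tag{3}$$
Thus $(p_0,q_0)$ is a $\delta$-pair. The *map* of a pair is $T_qT_p$, defined on $\{x\in E_p:T_px\in E_q\}$. It takes values in $Z^{\mathrm{ev}}$ and changes norms by a factor of at most $KL$.

**Extension step.** *If $(p,q)$ is a $\beta$-pair, $\gamma\prec\beta$ and $E\subseteq V$, there is a $\gamma$-pair whose map extends $T_qT_p$ and is defined on $E$.*

To prove this, put $m=n(q,\beta)$ and $f=f_{p,\beta,\gamma,m}$. By sparseness, choose $G$ with $E\subseteq G\subseteq V=G+V_{f(G)}$. By (3), $G\subseteq E_p+X_{n(p,\beta)}$, so a position $p'\in Q_\gamma$ was fixed for these data, and $f(G)=n(p',\gamma)$. Hence
$$V\subseteq E_{p'}+X_{n(p',\gamma)}\qquad\text{and}\qquad F_{p'}\subseteq F_p+X_m\subseteq E_q+X_{n(q,\beta)}.$$
By (A), some $q'\in Q_\gamma$ extends $q$ over $F_{p'}$ using $Z^{\mathrm{ev}}$. Then $F_{p'}\subseteq E_{q'}$ and $F_{q'}\subseteq Z^{\mathrm{ev}}$. So $(p',q')$ is a $\gamma$-pair, and its map extends $T_qT_p$ and is defined on $E_{p'}\supseteq E$.

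**Ranks.** Take any $k$ so large that $u=(y_{k+i})_{i\in\mathbb N}$ lies in $V$. If the map of a $\beta$-pair is defined on $u_0,\dots,u_{l-1}$, their images form a node $s$ of $\mathcal T(u,Z^{\mathrm{ev}},KL)$. We show by induction on $\beta$ that $\rho(s)\ge\omega\beta$.

This is trivial for $\beta=0$. For $\gamma<\beta$ and $j\in\mathbb N$, the extension step and the induction hypothesis give an extension of $s$ by $j$ terms of rank at least $\omega\gamma$. So $\rho(s)\ge\omega\gamma+j$ by (1). The supremum of these ordinals is $\omega\beta$, which completes the induction.

Applied to $(p_0,q_0)$ and the empty node, this gives $\operatorname{Emb}(u,Z^{\mathrm{ev}})>\omega\delta$. By (2), $\operatorname{Emb}(y,Z)>\omega\delta+k$. Since $k$ can be arbitrarily large, $\operatorname{Emb}(y,Z)\ge\omega(\delta+1)$.

If $\delta=\tau$, then $\tau\prec\tau$ allows us to repeat the extension step indefinitely with $\tau$-pairs, adding $u_0,u_1,\dots$ to the domain in turn. This gives an infinite branch of $\mathcal T(u,Z^{\mathrm{ev}},KL)$. By the infinite case of (2), $\operatorname{Emb}(y,Z)=\infty$. ∎

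## 7. Proof of the Theorem

Take $Y$ from Proposition 5. If $\mathcal R_\tau$ is large in $X$, then $\overline Y$ embeds in $\overline Z$ for every $Z\le Y$, so $\overline Y$ is minimal.

Otherwise, by (C), there is a least $\alpha\le\tau$ such that $\mathcal R_\alpha$ is small in $X$. We have $\alpha\ge1$, because $\mathcal R_0$ contains every $F$. So $\lambda=\omega\alpha$ is a countable limit ordinal.

Choose a tail $Y_n$ containing no member of $\mathcal R_\alpha$. By Proposition 4, $\overline{Y_n}$ is $\lambda$-tight. For every $\delta<\alpha$ the family $\mathcal R_\delta$ is large in $X$, so Proposition 5 gives
$$\operatorname{Emb}(y,Z)\ge\sup_{\delta<\alpha}\omega(\delta+1)=\lambda$$
for every block sequence $y$ in $Y_n$ and every $Z\le Y_n$. Hence $\overline{Y_n}$ is also $\lambda$-minimal. ∎
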